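\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
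\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\ch}{ch}

\title{A short proof of the Bruhat filtration theorem\\ for the Casselman--Jacquet functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yom Din showed that, for a split symmetric pair, the geometric Casselman--Jacquet functor takes a principal series $D$-module to a module filtered by costandard objects indexed by the Weyl group. We give a short proof that stays within abelian categories. After a twist by a line bundle, the principal series is spherical and represents the dual of the functor of $K$-invariants. Its Casselman--Jacquet module can then be written down, and the filtration follows from a comparison of characters.
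\end{abstract}

\section{Introduction}

To fix ideas, the reader may take $G=GL_n$, with $K$ the orthogonal group, $N$ the group of unipotent upper triangular matrices, and $M$ the group of diagonal matrices with entries $\pm1$. The general setting is given in section \ref{sec_setting}.

\subsection{The Casselman--Jacquet functor}

Casselman \cite{C} attached to a Harish-Chandra module the space of linear functionals on it that are killed by a power of $\fn$. Yom Din \cite{YD} recast a covariant form of this construction as the right adjoint $\cC$ of the Bernstein functor $\cB$, which averages a $(\fg,MN)$-module over $K/M$. For twisted $D$-modules on the flag variety there is a corresponding adjoint pair $(\bB,\bC)$.

\subsection{The main result}

Let $\cP r^\lambda(E)$ be the principal series $D$-module attached to a weight $\lambda$ and a finite-dimensional $M$-module $E$. We reprove \cite[Theorem 8.3.1 and Corollary 8.3.3]{YD}, with no restriction on $\lambda$ or $E$.

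\begin{theorem*}[Theorem \ref{thm_main}]
The module $\bC(\cP r^\lambda(E))$ is costandard-filtered. In its canonical $W$-filtration, the subquotient indexed by $w$ is isomorphic to $(i_w)_*[E]^\lambda_w$.
\end{theorem*}

\begin{corollary*}[Corollary \ref{cor_main}]
The Casselman--Jacquet module of a principal series has a canonical $W$-filtration by twisted Verma modules.
\end{corollary*}

Here $[E]^\lambda_w$ is the equivariant connection attached to $E$ on the Bruhat cell of $w$. The action of $M$ on it involves a normalization that \cite{YD} leaves implicit; see remark \ref{rem_norm}.

\subsection{Earlier work}

The proof in \cite{YD} uses equivariant derived categories, intertwining functors, the homological theory of standard and costandard objects, and Casselman's exactness theorem. The identification of the subquotients is sketched there, and rests on an identity between classes of principal series in the Grothendieck group. None of these ingredients is used below.

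For real groups, the Bruhat filtration can be defined by supports of distributions \cite{CHM}, and Abe \cite{A2} determined its subquotients by analytic methods. Chen, Gaitsgory and Yom Din \cite{CGY} describe the Casselman--Jacquet functor through averaging functors.

The closest algebraic work is \cite{A1}. Extending a result of Collingwood \cite{Co}, Abe constructs a Verma filtration on the Jacquet module of a principal series generated by its spherical vector, using the boundary value method of Kashiwara and Oshima. Up to duality, that Jacquet module is the module $C$ of section \ref{sec_C}. We need only its character and its $\fn$-invariants.

\subsection{The approach}

Tensoring with an equivariant line bundle does not affect the theorem. In \cite{YD} this freedom is used to make $\lambda$ regular and antidominant. The point of this note is to use it also to make $E$ trivial, and to move $\lambda$ so far that maps into the principal series become functionals on $K$-invariants (proposition \ref{prop_sph}).

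That proposition is an asymptotic form of Kostant's theorem on the cyclicity of the spherical vector \cite{K}; see also \cite{W}. We prove it directly. Lemma \ref{lem_HC}, which we also prove, goes back to Harish-Chandra \cite{HC}. The final comparison of characters is a familiar device from category $\cO$.

\section{Setting and Notations}\label{sec_setting}

\subsection{Setting}

The ground field $k$ is algebraically closed of characteristic $0$. As in \cite{YD}, we are given a connected reductive group $G$, an involution $\theta$, an open subgroup $K\subset G^\theta$, and a Borel subgroup $B$ opposite to $\theta(B)$, such that $\theta$ inverts the torus $T:=B\cap\theta(B)$. The group $K$ is reductive.

\subsection{General notations}

Let $N$ be the unipotent radical of $B$, let $W$ be the Weyl group, and put $M:=K\cap B$. Then $M\subset T$, and $m^2=1$ for $m\in M$. So every character of $M$ extends to $T$ and has trivial square. We write $\one$ for the trivial character.

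The positive roots are those of $\fn$. Their half-sum is $\rho$, and $Q^+$ is the monoid they generate. If a $\ft$-module $V$ is the sum of its generalized weight spaces $V_\nu$, we put $\ch V:=\sum\dim V_\nu\, e^\nu$. Characters are compared coefficient by coefficient.

Since $\theta=-1$ on $\ft$, it exchanges $\fg_\alpha$ and $\fg_{-\alpha}$. Writing $\fp$ for its $(-1)$-eigenspace, we get
\[
\fk=\{x+\theta x: x\in\fn\},\qquad \fp=\ft\oplus\{x-\theta x:x\in\fn\},\qquad \fg=\fk\oplus\ft\oplus\fn .
\]
Let $\epsilon$ be the character of $M$ on $\wedge^{\rm top}\fk\simeq\wedge^{\rm top}(\fg/\fb)$, so that $\epsilon=(-2\rho)|_M$. We fix a nondegenerate symmetric form on $\fg$ invariant under $G$ and $\theta$, for instance the Killing form plus any nondegenerate form on the center.

Every $w\in W$ has a representative $\dot w\in K$. Indeed, for a root $\alpha$, scale $x\in\fg_\alpha$ so that $(x,\check\alpha,-\theta x)$ is an $\mathfrak{sl}_2$-triple. The resulting map $SL_2\to G$ sends $SO_2$ into $K$, and $SO_2$ contains a representative of the reflection. In particular $W$ preserves $M$. For an $M$-module $E$, let ${}^wE$ be the same space with $m$ acting as $\dot w^{-1}m\dot w$.

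\subsection{The flag variety}

Let $X=G/B$, with base point $x_0$. Let $j:U\to X$ be the open $K$-orbit $Kx_0\simeq K/M$, and let $i_w:X_w\to X$ be the cell $Nwx_0$. A subset $I\subset W$ is \emph{closed} if it is a lower set for the Bruhat order. Then $X_I:=\bigcup_{w\in I}X_w$ is closed in $X$.

For a character $\mu$ of $T$, let $\cL_\mu$ be the $G$-equivariant line bundle with fiber $\mu$ at $x_0$. For $\lambda\in\ft^*$, let $D_\lambda$ be the sheaf of twisted differential operators such that $\fb$ acts by $\lambda+\rho$ on the fiber at $x_0$ of any module.\footnote{Thus $D_{-\rho}=D_X$. The labelling in \cite{YD} is shifted differently, which is immaterial since $\lambda$ is arbitrary.} Put
\[
\nu_w:=w\lambda-\rho,\qquad c_w:=e^{\nu_w}\prod_{\alpha>0}(1-e^{-\alpha})^{-1}.
\]
The Verma modules of highest weights $\nu_w$ have a common infinitesimal character $\chi$. Let $U_\chi$ be the corresponding quotient of $U(\fg)$. We call $\lambda$ \emph{regular antidominant} if $\langle\lambda,\check\alpha\rangle\notin\bZ_{\ge0}$ for all $\alpha>0$. In that case the $\nu_w$ are distinct.

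\subsection{Categories of modules}

For a closed subgroup $H\subset G$, let $\Mod(D_\lambda,H)$ be the category of quasi-coherent, strongly $H$-equivariant $D_\lambda$-modules. Let $\Mod^\chi(\fg,H)$ be the category of $(\fg,H)$-modules with infinitesimal character $\chi$. The global sections functor $\Gamma$ between them has the left adjoint $\Lambda=D_\lambda\otimes_{U_\chi}(\cdot)$.

An equivariant module on $U$ or on $X_w$ is determined by its fiber at $x_0$ or $wx_0$, which can be any $M$-module. For an $M$-module $E$ we define:
\begin{itemize}
\item $[E]^\lambda$, the $K$-equivariant module on $U$ with fiber $E$;
\item $[E]_w^\lambda$, the $MN$-equivariant module on $X_w$ with fiber ${}^wE\otimes(\rho-w\rho)|_M$.
\end{itemize}
We set
\[
\cP r^\lambda(E):=j_*[E]^\lambda,\qquad \nabla_w(E):=(i_w)_*[E]^\lambda_w .
\]
The \emph{costandard} objects are the $\nabla_w(E)$ with $E$ irreducible. A module is \emph{costandard-filtered} if it is a finite iterated extension of these.

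\begin{remark}\label{rem_norm}
In \cite{YD}, $[E]^\lambda_w$ is specified by passing to the fiber at $wx_0$, without saying how the action of $M$ is transported. We transport it by $w$ and tensor with $\wedge^{\rm top}T_{wx_0}X_w$. This last factor is the one that enters \cite{YD} through the line bundles in the intertwining functors. It cannot be dropped: it is nontrivial already for $(GL_2,O_2)$. Since theorem \ref{thm_main} determines the subquotients, our normalization is, up to isomorphism, the only one for which part (b) of that theorem holds. Part (a) does not depend on it.
\end{remark}

A \emph{$W$-filtration} on an object $\cA$ is a family of subobjects $\cA_I$, indexed by the closed sets $I$, such that
\[
\cA_\emptyset=0,\quad \cA_W=\cA,\quad \cA_{I\cap J}=\cA_I\cap\cA_J,\quad \cA_{I\cup J}=\cA_I+\cA_J .
\]
Its $w$-th subquotient is $\cA_{\le w}/\cA_{<w}$. The \emph{canonical} $W$-filtration is the one whose $w$-th subquotient lies in the image of $(i_w)_*$ for every $w$. Its existence and uniqueness in our case are part of what we prove.

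\subsection{Results that we quote}

Besides the Poincar\'e--Birkhoff--Witt (PBW) theorem, we rely on the following.
\begin{enumerate}
\item[(F1)] If $\lambda$ is regular antidominant, then $\Gamma(D_\lambda)=U_\chi$, and $\Gamma:\Mod(D_\lambda,H)\to\Mod^\chi(\fg,H)$ is an equivalence \cite{BB1,BB2}.
\item[(F2)] Direct image from a smooth closed subvariety is an equivalence onto the modules supported there (Kashiwara). Direct image under a locally closed embedding preserves holonomicity, and holonomic modules have finite length \cite[Ch.~1, 3]{HTT}. These facts are local, so they apply to $D_\lambda$.
\item[(F3)] Restriction $k[\fg]^G\to k[\ft]^W$ is an isomorphism. The map $\gamma:\cZ(\fg)\to S(\ft)$ defined by $z-\gamma(z)\in U(\fg)\fn$ makes $S(\ft)$ a free $\cZ(\fg)$-module of rank $|W|$, and the points of $\ft^*$ above $\chi$ are the $\nu_w$ (Chevalley, Harish-Chandra; \cite[Ch.~7, 11]{D}).
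\end{enumerate}

\section{Summary}

The proof has four steps.
\begin{enumerate}
\item[(1)] The $K$-invariants of $\cB V$ are dual to $\Hom_{\fk,M}(V,\epsilon)$ (section \ref{sec_B}).
\item[(2)] After a twist, the principal series represents the functor $\cG\mapsto(\Gamma(\cG)^K)^*$ (section \ref{sec_sph}).
\item[(3)] Its Casselman--Jacquet module is therefore coinduced from $\fk$. By PBW, this module has character $\sum_w c_w$ and one $\fn$-invariant line for each $w$ (section \ref{sec_C}).
\item[(4)] The $\fn$-invariants bound the subquotients of the filtration by support from above, and the character shows that the bounds are attained (section \ref{sec_main}).
\end{enumerate}

\section{The Bernstein functors}\label{sec_B}

\subsection{Definition}

We recall the definitions of \cite[Ch.~4, 5]{YD}. Let $\cF\in\Mod(D_\lambda,MN)$. The map
\[
K\times X\to K/M\times X,\qquad (g,x)\mapsto(gM,gx)
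\]
is an $M$-torsor. Along it, $\cO_K\boxtimes\cF$ descends to a $K$-equivariant $D_{K/M}\boxtimes D_\lambda$-module. Tensor this module with $\omega_{K/M}$, push it forward to $X$ as a sheaf, and take coinvariants for the vector fields on $K/M$. The result is $\bB\cF\in\Mod(D_\lambda,K)$. As $K/M$ is homogeneous, it is enough to take coinvariants for the vector fields coming from $\fk$.

The same construction over a point defines $\cB:\Mod^\chi(\fg,MN)\to\Mod^\chi(\fg,K)$. Explicitly,\footnote{The factor $\epsilon$ comes from $\omega_{K/M}$. The explicit formulas of \cite{YD} give this line the trivial action, which is accurate for connected $K$. We keep the action prescribed by the definition.}
\begin{equation}\label{eq_B}
\cB V=\Big(\big(O(K)\otimes\epsilon\otimes V\big)\big/\,\fk\star\big(O(K)\otimes\epsilon\otimes V\big)\Big)^M .
\end{equation}
On a function $\phi:K\to\epsilon\otimes V$, the group $K$ acts by left translation, $M$ acts by $(m\phi)(g)=m\phi(gm)$, and $\xi\in\fg$ acts by $(\xi\phi)(g)=({}^{g^{-1}}\xi)\phi(g)$. For $\xi\in\fk$, the operator $\xi\star$ is the derivative of left translation along $\xi$ minus the action of $\xi$ as an element of $\fg$.

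We shall use three formal properties.
\begin{itemize}
\item $\bB$ commutes with $\cL_\mu\otimes(\cdot)$, by the projection formula.
\item $\bB\Lambda\simeq\Lambda\cB$, since $\Lambda$ commutes with direct sums and cokernels.
\item $\Gamma\bB\simeq\cB\Gamma$ for regular antidominant $\lambda$, by the previous property and (F1).
\end{itemize}

The Casselman--Jacquet functors $\bC$ and $\cC$ are the right adjoints of $\bB$ and $\cB$. We do not need to know in advance that they exist. We shall construct a coherent module representing $\cF\mapsto\Hom(\bB\cF,\cP r^\lambda(E))$ on all of $\Mod(D_\lambda,MN)$. It then also represents this functor on the coherent modules, where \cite{YD} defines $\bC$.

\subsection{$K$-invariants}

\begin{lemma}\label{lem_inv}
There is an isomorphism $((\cB V)^K)^*\simeq\Hom_{\fk,M}(V,\epsilon)$, natural in $V$. Here $\fk$ acts on $\epsilon$ by zero.
\end{lemma}

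\begin{proof}
Let $\int:O(K)\to k$ be the invariant integral. It gives the projection of $O(K)\otimes\epsilon\otimes V$ onto its $K$-invariants $\epsilon\otimes V$, and this projection commutes with $M$. It kills derivatives of left translations, so
\[
\textstyle\int\xi\star(f\otimes v)=-\eta v,\qquad\text{where }\ \eta=\int f(g)\,{}^{g^{-1}}\xi\,dg\in\fk .
\]
As $f$ and $\xi$ vary, the elements $\eta$ span $\fk$. Indeed, suppose that $\ell\in\fk^*$ kills all of them. The pairing $(f,f')\mapsto\int ff'$ on $O(K)$ is nondegenerate, so $\ell({}^{g^{-1}}\xi)=0$ for all $g$ and $\xi$, and $\ell=0$.

Taking $K$-invariants is exact, so \eqref{eq_B} gives $(\cB V)^K=(\epsilon\otimes V/\fk V)^M$. Now dualize, using $\epsilon^2=\one$.
\end{proof}

\section{The spherical principal series}\label{sec_sph}

Write $\cP=\cP_\lambda:=\cP r^\lambda(\one)$. The space $\Gamma(\cP)^K$ is a line. We fix a generator $e$; it is a nowhere vanishing section of the line bundle $\cP|_U$.

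\subsection{Good weights}

\begin{definition}
We call $\lambda$ \emph{good} if:
\begin{enumerate}
\item[(G1)] $\lambda$ is regular antidominant;
\item[(G2)] $\nu_v-\nu_w\notin Q^+$ whenever $v<w$ in the Bruhat order;
\item[(G3)] every nonzero subobject of $\cP_\lambda$ contains $e$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem_good}
For every $\lambda$, the weight $\lambda-4n\rho$ is good for all large integers $n$.
\end{lemma}

\begin{proof}
Condition (G1) is clear for large $n$. If $v<w$, then $v\rho-w\rho$ is a nonzero element of $Q^+$. Hence the pairing of $(v-w)(\lambda-4n\rho)$ with $\check\rho$ lies outside $\bZ_{\ge0}$ for large $n$. This gives (G2).

For (G3), note that $\dim\fk=\dim X$. The wedge product of the vector fields given by a basis of $\fk$ is a section of $\omega_X^{-1}$ that vanishes exactly off $U$. The group $K$ preserves a nondegenerate form on $\fk$, so it acts on this section by signs. Its square $s$ is therefore a $K$-invariant section of $\cL:=\omega_X^{-2}=\cL_{-4\rho}$. Since $4\rho$ is trivial on $M$, we have $\cL^n\otimes\cP_\lambda\simeq\cP_{\lambda-4n\rho}$, with invariant section $s^ne$.

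By (F2), $\cP_\lambda$ has a simple subobject $\cS$. No nonzero section of $\cP_\lambda$ is supported off $U$, and $\cP_\lambda|_U$ is simple. Hence every nonzero subobject coincides with $\cP_\lambda$ over $U$, so it meets $\cS$, and so it contains $\cS$. Likewise every nonzero subobject of $\cL^n\otimes\cP_\lambda$ contains $\cL^n\otimes\cS$. Finally, the quasi-coherent sheaf $\cP_\lambda/\cS$ vanishes where $s\ne0$, so the image of $e$ in it is killed by a power of $s$. Thus $s^ne\in\Gamma(\cL^n\otimes\cS)$ for large $n$.
\end{proof}

\subsection{A universal property}

\begin{lemma}\label{lem_HC}
If $V\in\Mod^\chi(\fg,K)$ and $v\in V^K$, then $(U(\fg)v)^K=kv$.
\end{lemma}

\begin{proof}
As $K$ is reductive, $(U(\fg)v)^K$ is the image of $(U(\fg)/U(\fg)\fk)^K$. So it suffices to show that $\cZ(\fg)$ maps onto the latter space. Passing to associated graded spaces and using the invariant form, we must show that restriction $k[\fg]^G\to k[\fp]^K$ is onto.

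For regular $h\in\ft$ we have $\ft+[\fk,h]=\fp$, so $K\cdot\ft$ is dense in $\fp$. Thus $k[\fp]^K$ embeds in $k[\ft]$. The image lies in $k[\ft]^W$, because $W$ has representatives in $K$. By (F3), $k[\fg]^G$ already maps onto $k[\ft]^W$.
\end{proof}

\begin{proposition}\label{prop_sph}
If $\lambda$ is good, then $\Hom(\cG,\cP)\simeq(\Gamma(\cG)^K)^*$, naturally in $\cG\in\Mod(D_\lambda,K)$.
\end{proposition}

\begin{proof}
Suppose first that $\cG|_U=0$. We claim that $\Gamma(\cG)^K=0$. Take $v\in\Gamma(\cG)^K$, and let $\cR\subset\cG\oplus\cP$ be the submodule generated by $(v,e)$. The subobject $\cR\cap\cP$ of $\cP$ is nonzero over $U$, so it contains $e$ by (G3). On the other hand, $\Gamma(\cR)=U(\fg)(v,e)$ by (F1). By lemma \ref{lem_HC}, $(0,e)$ is a multiple of $(v,e)$. Hence $v=0$.

For general $\cG$, the kernel and cokernel of $\cG\to j_*j^*\cG$ vanish on $U$. The functor $\Gamma(\cdot)^K$ is exact, so the claim gives
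\[
\Gamma(\cG)^K\simeq\Gamma(U,\cG)^K\simeq(\cG_{x_0})^M,
\]
where $\cG_{x_0}$ is the fiber. By adjunction, $\Hom(\cG,\cP)=\Hom_M(\cG_{x_0},\one)$, and this is the dual of $(\cG_{x_0})^M$.
\end{proof}

\section{The Casselman--Jacquet module in the spherical case}\label{sec_C}

In this section $\lambda$ is good. Consider the coinduced $(\fg,M)$-module
\[
\Hom_\fk(U_\chi,\epsilon)=\epsilon\otimes(U_\chi/\fk U_\chi)^*,
\]
on which $\fg$ acts by $(\xi f)(u)=f(u\xi)$, and $M$ acts through $\epsilon$ and conjugation. Let $C$ be the submodule of vectors killed by a power of $\fn$. The action of $\fn$ on $C$ integrates to $N$, so $C\in\Mod^\chi(\fg,MN)$.

\begin{proposition}\label{prop_rep}
The module $\Lambda C$ represents the functor $\cF\mapsto\Hom(\bB\cF,\cP)$ on $\Mod(D_\lambda,MN)$.
\end{proposition}

\begin{proof}
Put $V=\Gamma(\cF)$. Then
\[
\Hom(\bB\cF,\cP)\simeq((\cB V)^K)^*\simeq\Hom_{\fk,M}(V,\epsilon)\simeq\Hom_{\fg,MN}(V,C)\simeq\Hom(\cF,\Lambda C).
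\]
The first two steps are proposition \ref{prop_sph} and lemma \ref{lem_inv}. The third is Frobenius reciprocity, since every vector of $V$ is killed by a power of $\fn$. The last is (F1).
\end{proof}

\begin{lemma}\label{lem_C}
\begin{enumerate}
\item[(1)] The space $C^\fn$ is a direct sum of lines of weights $\nu_w$, one for each $w\in W$, and $M$ acts on it by $\epsilon$.
\item[(2)] $\ch C=\sum_{w\in W}c_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Y:=U(\fg)/\fk U(\fg)$ and $\fa:=\fn U(\fn)$. By PBW, $Y=S(\ft)\otimes U(\fn)$, and
\[
Y\fa^m/Y\fa^{m+1}=S(\ft)\otimes\fa^m/\fa^{m+1}.
\]
For $z\in\cZ(\fg)$, $p\in S(\ft)$ and $a\in\fa^m$ we have $paz=pza\equiv p\gamma(z)a$ modulo $Y\fa^{m+1}$. So $\cZ(\fg)$ acts on this subquotient through $\gamma$ on the first factor, and the subquotient is a free $\cZ(\fg)$-module by (F3). The filtration of $Y/Y\fa^m$ by powers of $\fa$ therefore splits over $\cZ(\fg)$, and specializing at $\chi$ does not disturb it.

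Let $C_m\subset C$ be the subspace killed by $\fa^m$. It is $\epsilon$ times the dual of the specialization of $Y/Y\fa^m$ at $\chi$. Hence
\[
C_{m+1}/C_m\simeq\epsilon\otimes\big(S(\ft)_\chi\otimes\fa^m/\fa^{m+1}\big)^*,
\]
where $S(\ft)_\chi$ is the specialization of $S(\ft)$. By (F3), $S(\ft)_\chi$ has dimension $|W|$ and $|W|$ distinct points. So it is the algebra of functions on the set $\{\nu_w\}$. The group $M$ acts trivially on it, and the case $m=0$ gives (1).

If $a$ has weight $\beta$ and $h\in\ft$, then $pah=p(h-\beta(h))a$. So the weights of $C_{m+1}/C_m$ are the $\nu_w-\beta$, where $w\in W$ and $\beta$ runs over the weights of $\fa^m/\fa^{m+1}$ with multiplicity. Each weight space of $U(\fn)$ meets $\fa^m$ trivially for large $m$. Summing over $m$ therefore gives (2).
\end{proof}

\section{The main statement}\label{sec_main}

\subsection{Twisted Verma modules}

The \emph{twisted Verma modules} are $V_w^\lambda(F):=\Gamma(\nabla_w(F))$. The following standard computation holds for any $\lambda$ and any $M$-module $F$, possibly of infinite dimension.

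\begin{lemma}\label{lem_tvm}
The module $V^\lambda_w(F)$ is $\ft$-semisimple, with character $\dim F\cdot c_w$. Its weight space of weight $\nu_w$ is ${}^wF\otimes\epsilon$ as an $M$-module. Moreover, $H^1(X,\nabla_w(F))=0$.
\end{lemma}

\begin{proof}
The unipotent group $\dot w\theta(N)\dot w^{-1}$ acts simply transitively on an affine neighborhood of $wx_0$. The exponential map gives coordinates $z_\beta$ of weight $-\beta$ on this chart, indexed by the roots $\beta$ with $w^{-1}\beta<0$. The cell $X_w$ is the closed subspace on which $z_\beta=0$ for all $\beta<0$. So $\nabla_w(F)$ is the direct image of a quasi-coherent sheaf on the affine chart, and it has no higher cohomology.

The same group trivializes $D_\lambda$ on the chart, $T$-equivariantly. In this trivialization $h\in\ft$ acts as $w(\lambda+\rho)(h)-\sum_\beta\beta(h)z_\beta\partial_\beta$, and
\[
V^\lambda_w(F)=\big({}^wF\otimes(\rho-w\rho)|_M\big)\otimes\bigotimes_{\beta>0}k[z_\beta]\otimes\bigotimes_{\beta<0}\big(k[z_\beta^{\pm1}]/k[z_\beta]\big).
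\]
Every negative root occurs exactly once among the weights of the $z_\beta$ with $\beta>0$ and the $z_\beta^{-1}$ with $\beta<0$. The highest monomial $\prod_{\beta<0}z_\beta^{-1}$ has weight $-\rho-w\rho$. So the highest weight is $w(\lambda+\rho)-\rho-w\rho=\nu_w$, and the character is as stated. The highest weight space is ${}^wF\otimes(-2w\rho)|_M$. Finally $(-2w\rho)|_M=\epsilon$, because $2(\rho-w\rho)$ is trivial on $M$.
\end{proof}

\subsection{The filtration by support}

Let $\cA\in\Mod(D_\lambda,MN)$. For closed $I$, let $\cA_I$ be the submodule of sections supported on $X_I$. Let $w$ be a maximal element of $I$. On the open set $X\setminus X_{I\setminus\{w\}}$, the module $\cA_I$ is supported on the closed subvariety $X_w$. By (F2), it is there the direct image of $[F_w]^\lambda_w$ for some $M$-module $F_w$. This $F_w$ depends only on $\cA$ near $X_w$, and not on $I$. Restriction to the open set gives an exact sequence
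\begin{equation}\label{eq_supp}
0\to\cA_{I\setminus\{w\}}\to\cA_I\to\nabla_w(F_w)\to\cQ\to0,
\end{equation}
in which $\cQ$ is supported on $X_{<w}$.

Suppose that $\Gamma$ is exact. Then induction on $|I|$ and lemma \ref{lem_tvm} show the following:
\begin{equation}\label{eq_wts}
\parbox{0.8\textwidth}{if $\cA$ is supported on $X_I$, then $\Gamma(\cA)$ is the sum of its generalized weight spaces, and its weights lie in $\bigcup_{v\in I}(\nu_v-Q^+)$.}
\end{equation}

\subsection{Main statement}

\begin{theorem}\label{thm_main}
Let $\lambda\in\ft^*$, and let $E$ be a finite-dimensional $M$-module.
\begin{enumerate}
\item[(a)] The module $\bC(\cP r^\lambda(E))$ is costandard-filtered.
\item[(b)] Its canonical $W$-filtration is the filtration by support, and the $w$-th subquotient is isomorphic to $(i_w)_*[E]_w^\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: reduction.} By additivity, we may assume that $E$ is a character. The equivalence $\cL_\mu\otimes(\cdot)$ commutes with $\bB$ and preserves supports. It takes $j_*[E]^\lambda$ to $j_*[E\otimes\mu]^{\lambda+\mu}$, and $(i_w)_*[E]^\lambda_w$ to $(i_w)_*[E\otimes\mu]^{\lambda+\mu}_w$. So we may replace $(\lambda,E)$ by $(\lambda+\mu,E\otimes\mu)$.

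Choosing $\mu$ to extend $E^{-1}$, we make $E=\one$. A further twist by $-4n\rho$ keeps $E=\one$ and makes $\lambda$ good, by lemma \ref{lem_good}. By proposition \ref{prop_rep}, the module to be studied is $\cA:=\Lambda C$, and $\Gamma(\cA)=C$.

\emph{Step 2: an upper bound.} Apply $\Gamma$ to \eqref{eq_supp} with $I=\{v:v\le w\}$. The two outer terms are supported on $X_{<w}$. By \eqref{eq_wts} and (G2), their global sections have no weight in $\nu_w+Q^+$. So in these weights $\Gamma(\cA_{\le w})$ agrees with $V_w^\lambda(F_w)$. By lemma \ref{lem_tvm}, its weight space of weight $\nu_w$ is ${}^wF_w\otimes\epsilon$, and it has no weight $\nu_w+\alpha$ with $\alpha>0$. Therefore
\[
{}^wF_w\otimes\epsilon\ \hookrightarrow\ (C^\fn)_{\nu_w}\simeq\epsilon ,
\]
by lemma \ref{lem_C}(1). Thus $F_w$ is $0$ or $\one$.

\emph{Step 3: comparison of characters.} Choose a maximal chain $\emptyset=I_0\subset\dots\subset I_{|W|}=W$ of closed sets. Each step adds one element. By \eqref{eq_supp} and lemmas \ref{lem_tvm} and \ref{lem_C}(2),
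\[
\ch C=\sum_r\ch\Gamma(\cA_{I_r}/\cA_{I_{r-1}})\ \le\ \sum_w\dim F_w\cdot c_w\ \le\ \sum_w c_w=\ch C .
\]
All coefficients are finite, so both inequalities are equalities. The second shows that $F_w=\one$ for every $w$. The first, together with (F1), shows that $\cQ=0$ in \eqref{eq_supp} at every step of the chain. Every pair $I\setminus\{w\}\subset I$ of closed sets belongs to some maximal chain. Hence
\[
\cA_I/\cA_{I\setminus\{w\}}\simeq\nabla_w(\one)\qquad\text{whenever $w$ is maximal in $I$.}
\]
In particular $\cA$ is holonomic and costandard-filtered, which proves (a).

\emph{Step 4: the canonical filtration.} Clearly $\cA_{I\cap J}=\cA_I\cap\cA_J$. The length of $\cA_I$ is the sum over $w\in I$ of the lengths of the $\nabla_w(\one)$. So the inclusion $\cA_I+\cA_J\subset\cA_{I\cup J}$ is an equality. The $\cA_I$ thus form a $W$-filtration with the stated subquotients.

Let $(\cA'_I)$ be any $W$-filtration whose $w$-th subquotient is a direct image from $X_w$ for every $w$. Then $\cA'_I$ is supported on $X_I$. The quotient $\cA/\cA'_I$ is an iterated extension of direct images from cells disjoint from $X_I$, so it has no nonzero section supported on $X_I$. Hence $\cA'_I=\cA_I$, and (b) follows.
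\end{proof}

Let $Pr^\lambda(E):=\Gamma(\cP r^\lambda(E))$ be the principal series Harish-Chandra module.

\begin{corollary}\label{cor_main}
For every $\lambda$ and $E$, the module $\cC(Pr^\lambda(E))$ has a canonical $W$-filtration whose $w$-th subquotient is isomorphic to $V^\lambda_w(E)$.
\end{corollary}

\begin{proof}
Put $\cA=\bC(\cP r^\lambda(E))$. Passing to right adjoints in $\bB\Lambda\simeq\Lambda\cB$ gives $\cC(Pr^\lambda(E))\simeq\Gamma(\cA)$. By the theorem and lemma \ref{lem_tvm}, $H^1(X,\cA_J)=0$ for every closed $J$. So $\Gamma(\cA_I)/\Gamma(\cA_J)\simeq\Gamma(\cA_I/\cA_J)$ for $J\subset I$, and the submodules $\Gamma(\cA_I)$ form the required filtration.
\end{proof}

\end{document}
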